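\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ggg}{\mathfrak{g}}
\newcommand{\ps}{\par\medskip}

\newenvironment{pf}{\medskip\noindent{\it Proof --- \ }}{\hfill$\Box$\par\bigbreak}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
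\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title{On the Deligne--Simpson problem for crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$. We determine which pairs, formed by a representation of the Weil group of $K$ and a family of Hodge--Tate weights, come from an irreducible potentially crystalline representation $\Gal(\overline K/K)\to\GL_n(\overline\Q_p)$. The weights and the inertial type are arbitrary, and Frobenius may have repeated eigenvalues and any Jordan form. The answer is given by Littlewood--Richardson multiplicities and by the root system of a star-shaped graph. It extends to potentially semistable representations with semisimple Frobenius and generic monodromy.

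The proof exchanges Jordan cells for distinct eigenvalues by a deformation argument, and then uses general representations of quivers.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an extension of $\Q_p$ of finite degree $d$ and residual degree $f$. We write $G_K$ for its absolute Galois group, $W_K$ for its Weil group, and $\Fr\in W_K$ for a geometric Frobenius element. Coefficients are taken in $E=\overline\Q_p$, with the valuation $v$ such that $v(p)=1$. The letter $\tau$ runs over the $d$ embeddings $K\to E$ over $\Q_p$.

A potentially crystalline representation $V$ of $G_K$ of dimension $n$ has two basic invariants. The first is a representation $\WD(V)$ of $W_K$, with finite image on inertia. For crystalline $V$ it amounts to the conjugacy class of the linear Frobenius $\varphi^f$. The second is the family $\mu=(\mu_\tau)$ of Hodge--Tate weights,\footnote{We use the covariant functors of Fontaine, and the weights are the jumps of the Hodge filtration. The cyclotomic character thus has weight $-1$.} each $\mu_\tau$ being a multiset of $n$ integers. Fix a representation $r$ of $W_K$ and a family $\mu$ of this kind, and call \emph{realization} of $(r,\mu)$ any potentially crystalline $V$ having these invariants. Our subject is the following problem.
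\ps
\centerline{\it When does $(r,\mu)$ have an irreducible realization?}
\ps
This is a $p$-adic counterpart of the Deligne--Simpson problem, which asks for irreducible local systems with prescribed local monodromies \cite{simpson,kostov}.

A necessary condition is that the Newton polygon lie above the Hodge polygon. For isocrystals over an algebraically closed residue field, with coefficients in $\Q_p$, Fontaine and Rapoport \cite{fr} showed that this condition suffices for the existence of a weakly admissible filtration. In our setting, Breuil and Schneider \cite{bs} and Hu \cite{hu} proved existence criteria of the same shape, but there only the Frobenius semisimplification of $r$ is prescribed. One may then choose the Jordan cells of Frobenius as large as possible, so that $r$ has finitely many subrepresentations. When $r$ itself is prescribed, its subrepresentations move in projective families and the polygons no longer decide. The first instance is the observation of Coleman and Edixhoven \cite{ce} that Frobenius cannot be scalar for $K=\Q_p$, $n=2$ and distinct weights. The distinction matters in geometry, where Frobenius is expected to be semisimple and often has repeated eigenvalues. To our knowledge no general criterion was available. \ps

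To state ours, write $r=\bigoplus_\sigma\sigma\otimes U_\sigma$, where the $\sigma$ are pairwise non-isomorphic irreducible representations and $U_\sigma$ is unramified, with $\Fr$ acting by a unipotent operator $u_\sigma$. A \emph{layer} of $r$ is a pair $a=(\sigma,j)$, $j\ge1$, for which the number $m_a$ of Jordan cells of $u_\sigma$ of size at least $j$ is nonzero. We put
$$s_a=\dim\sigma,\qquad t_a=\frac df\,v(\det\sigma(\Fr)).$$
Let $k_{\tau,1}<\dots<k_{\tau,l_\tau}$ be the distinct elements of $\mu_\tau$, and $h_{\tau,i}$ their multiplicities. Finally, set
$$q=\sum_a m_a^2-\sum_\tau\sum_{i>j}h_{\tau,i}h_{\tau,j}.$$

Keep the integers $m_a,s_a,h_{\tau,i}$ fixed, and let $x=(t_a\,;k_{\tau,i})$ vary in the rational vector space
$$\cH=\Big\{x\ :\ \sum_a m_at_a=\sum_{\tau,i}h_{\tau,i}k_{\tau,i}\Big\}.$$
In $\cH$ the $t_a$ vary independently, even for layers with the same $\sigma$. Let $\cH^+$ be the open subset where $k_{\tau,i}$ is strictly increasing in $i$. The group $J=\prod_a\GL_{m_a}$ embeds block diagonally in $\GL_n$, the factor $\GL_{m_a}$ being repeated $s_a$ times. For integral $x\in\cH^+$, let $c(x)$ be the multiplicity of the character $\prod_a\det_a^{t_a}$ of $J$ in $\bigotimes_\tau V_{\mu_\tau}$, where $V_{\mu_\tau}$ is the irreducible representation of $\GL_n$ of highest weight $\mu_\tau$. Let $\cC\subset\cH^+$ be the set of $x$ such that $c(Mx)\ne0$ for some integer $M\ge1$ making $Mx$ integral. We shall see that all such $M$ give the same answer. \ps

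{\bf Theorem A:} {\it Let $x=(t_a\,;k_{\tau,i})$ be the point attached to $(r,\mu)$. A realization of $(r,\mu)$ exists if and only if $x\in\cC$. An irreducible realization exists if and only if both of the following hold:
\begin{itemize}
\item[(a)] $x$ is an interior point of $\cC$ in $\cH$;
\item[(b)] $q<0$, or the integers $m_a$ and $h_{\tau,i}$, taken all together, have greatest common divisor $1$.
\end{itemize}}
\ps

When $r$ is unramified and the coordinates of $x$ are nonnegative integers, $c(x)$ is the scalar product of products of Schur functions
$$c(x)=\Big\langle\ \prod_\tau \mathbf s_{\mu_\tau}\ ,\ \prod_a \mathbf s_{(t_a^{m_a})}\Big\rangle ,$$
where $(t^m)$ is the rectangle with $m$ rows of length $t$. In every case $c(x)$ is computed by the Littlewood--Richardson rule, and (a) amounts to the nonvanishing of finitely many such numbers (Remark \ref{finite}). \ps

If one prescribes only the multiplicities, the answer is a condition on a root system. Let $Q$ be the quiver with a central vertex $0$, with a vertex $a$ and $s_a$ arrows $a\to0$ for each layer, and with a leg
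$$0\to(\tau,l_\tau-1)\to\dots\to(\tau,1)$$
for each $\tau$. Let $\widehat\alpha$ be the dimension vector equal to $m_a$ at $a$, to $n$ at $0$, and to $h_{\tau,1}+\dots+h_{\tau,i}$ at $(\tau,i)$. A \emph{Schur root} is the dimension vector of a representation of $Q$ whose only endomorphisms are scalars. By Kac \cite{kac} it is a positive root of the Kac--Moody algebra of the underlying graph. \ps

{\bf Theorem B:} {\it If $(r,\mu)$ has an irreducible realization, then $\widehat\alpha$ is a Schur root. The irreducible realizations then depend on $1-q$ parameters, and there is only one of them exactly when $q=1$, that is, when $\widehat\alpha$ is a real root.

Conversely, suppose that $\widehat\alpha$ is a Schur root. If all $t_a$ vanish and $k_{\tau,i}=\sum_{j<i}h_{\tau,j}-\sum_{j>i}h_{\tau,j}$, then $(r,\mu)$ has an irreducible realization.} \ps

The vanishing of the $t_a$ can always be arranged, without changing the $m_a$, by twisting each $\sigma$ by an unramified character. For regular weights the possible shapes of Frobenius can be listed. This gives the analogue in higher rank of the observation of Coleman and Edixhoven. \ps

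{\bf Theorem C:} {\it Let $n\ge3$ and $\Phi\in\GL_n(E)$. If $\Phi$ is the linear Frobenius of an irreducible crystalline representation of $G_K$ with $n$ distinct weights at each $\tau$, then:
\begin{itemize}
\item[-] for $d=1$, every eigenspace of $\Phi$ has dimension at most $n/2$, and the minimal polynomial of $\Phi$ has degree at least $3$;
\item[-] for $d=2$, $\Phi$ is not scalar.
\end{itemize}
Conversely, suppose that $\Phi$ satisfies this condition (there is none for $d\ge3$) and that all its eigenvalues have valuation $f(n-1)/2$. Then $\Phi$ is the linear Frobenius of an irreducible crystalline representation with weights $0,1,\dots,n-1$ at each $\tau$.} \ps

Let us describe the proof and the sources of its ingredients. By the theorem of Colmez and Fontaine, the problem concerns flags on the space of $r$ (\S\ref{secfil}). Totaro \cite{totaro} related weak admissibility to semistability in invariant theory, but here the group $\Aut(r)$ is not reductive when Frobenius is not semisimple. In \S\ref{secjordan} we show that neither existence nor irreducibility is affected if the layers of $r$ are given distinct eigenvalues. This correspondence between Jordan forms and diagonal forms was used by Kostov for the classical Deligne--Simpson problem \cite{kostov}.

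The semisimple problem so obtained is one of stability for representations of $Q$ (\S\ref{secquiver}). Encoding flags by the legs of a quiver is the method of Derksen--Weyman \cite{dw1} and Crawley-Boevey--Geiss \cite{cbg} for Horn's problem, and of Crawley-Boevey \cite{cb} for the additive Deligne--Simpson problem. We rely on theorems of King, Schofield and Derksen--Weyman, recalled in \S\ref{recall}. The relation between stability and the interior of the cone of weights is also a theme of \cite{dw2}.

The three theorems are proved in \S\ref{secproof}. There we also extend Theorem A to Frobenius semisimple Weil--Deligne representations with generic monodromy, a class which contains the pure ones. Other Weil--Deligne representations with nonzero monodromy are not treated.

\tableofcontents

\section{Filtered representations of the Weil group}\label{secfil}

\subsection{From Galois representations to flags}\label{dico}

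Let $D$ be the space of $r$. By \cite[\S8]{deligne}, $r$ is the product of a semisimple representation $r^{\rm ss}$ and of an unramified representation commuting with it, on which $\Fr$ acts by the unipotent part $u$ of $r(\Fr)$. The isotypic decomposition of $r^{\rm ss}$ gives $D=\bigoplus_\sigma\sigma\otimes U_\sigma$ and $u=\bigoplus 1\otimes u_\sigma$. Since $u$ is a polynomial in $r(\Fr)$, the subrepresentations of $r$ are the subspaces
$$W=\bigoplus_\sigma\sigma\otimes W_\sigma,\qquad W_\sigma\subset U_\sigma,\quad u_\sigma W_\sigma\subset W_\sigma .$$
For any family of subspaces $W_\sigma\subset U_\sigma$, invariant or not, we define $W$ by the same formula and put $t_N(W)=\sum_\sigma t_\sigma\dim W_\sigma$, where $t_\sigma=\frac df v(\det\sigma(\Fr))$.

Let $\Fl$ be the variety of families $F=(F_\tau)$ of flags
$$D=F_\tau^1\supset F_\tau^2\supset\dots\supset F_\tau^{l_\tau+1}=0,\qquad \dim F^i_\tau/F^{i+1}_\tau=h_{\tau,i}.$$
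It is irreducible and projective, of dimension $\sum_\tau\sum_{i>j}h_{\tau,i}h_{\tau,j}$. The usual formula for the centralizer of a Jordan matrix gives $\dim\End(r)=\sum_am_a^2$. Hence
\begin{equation}\label{qgeom} q=\dim\End(r)-\dim\Fl .\end{equation}
For $F\in\Fl$ and a subspace $W\subset D$, put
\begin{equation}\label{tH}
t_H(W,F)=\sum_\tau\Big(k_{\tau,1}\dim W+\sum_{i=2}^{l_\tau}(k_{\tau,i}-k_{\tau,i-1})\dim(W\cap F^i_\tau)\Big).
\end{equation}
This is the sum of the jumps of the filtrations induced on $W$. The formula shows that it is upper semicontinuous in $(W,F)$. We set $\deg(W,F)=t_H(W,F)-t_N(W)$.

The equality $\deg(D,F)=0$ means that $x\in\cH$. When it holds, we call $F$ \emph{semistable} if $\deg(W,F)\le0$ for every subrepresentation $W$. We call $F$ \emph{stable} if moreover the inequality is strict for $W\ne0,D$.

\begin{prop}\label{dictionary}
If $x\notin\cH$, then $(r,\mu)$ has no realization. If $x\in\cH$, the isomorphism classes of realizations are in bijection with the orbits of $\Aut(r)$ on the semistable points of $\Fl$. The stabilizer of a point is the automorphism group of the realization. The realization is irreducible if and only if the point is stable.
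\end{prop}

\begin{pf}
This is the standard dictionary, and we recall how it is set up. Let $L/K$ be a finite Galois extension such that $r|_{W_L}$ is unramified, and let $L_0$ be the maximal unramified subextension of $L/\Q_p$. By \cite{cf}, the representations of $G_K$ which are crystalline over $L$ form a category equivalent to that of weakly admissible filtered $(\varphi,\Gal(L/K))$-modules over $L_0\otimes_{\Q_p}E$. Weak admissibility may be tested on $E$-stable subobjects \cite[Prop. 3.1.1.5]{bm}.

Forget the filtration. Sending such a module $\mathcal D$ to its component at a fixed embedding $L_0\to E$ is an equivalence with the representations of $W_K$ which are unramified on $W_L$ \cite[Prop. 4.1]{bs}. This is the functor $\WD$.

By Galois descent, a filtration on $\mathcal D$ is a family of arbitrary filtrations on the $\tau$-components of $(L\otimes_{L_0}\mathcal D)^{\Gal(L/K)}$. Extend $\tau$ to $L$. This identifies the $\tau$-component with the component of $\mathcal D$ at an embedding of $L_0$, and a power of $\varphi$ identifies the latter with $\WD(\mathcal D)$. These identifications are functorial in $\mathcal D$, so they respect subobjects and automorphisms. Under them, weak admissibility becomes semistability. Subrepresentations of a realization correspond to subobjects of degree $0$.
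\end{pf}

The same references cover the potentially semistable case. So the proposition also holds for a Weil--Deligne representation $(r,N)$, provided that subrepresentations and automorphisms are required to respect $N$.

\subsection{Split models}\label{model}

A \emph{split model} consists of a finite set $A$, positive integers $m_a,s_a$ for $a\in A$, and positive integers $h_{\tau,i}$ such that $\sum_ih_{\tau,i}=n:=\sum_as_am_a$ for every $\tau$. We also allow a set of arrows $a\to b$ between elements of $A$, without oriented cycle. These arrows will only be needed in \S\ref{general}. The \emph{split model of $(r,\mu)$} is the one given by the layers of $r$ and the multiplicities of $\mu$, with no arrows.

Put
$$M_a=E^{m_a},\quad D'=\bigoplus_aE^{s_a}\otimes M_a,\quad J=\prod_a\GL(M_a),\quad \gn=\bigoplus_{a\to b}\Hom(M_a,M_b).$$
Let $\Fl$ be the flag variety of $D'$ defined as above, and $X=\gn\times\Fl$. A \emph{subobject} of $\xi=(N,F)\in X$ is a family of subspaces $W_a\subset M_a$ such that $N(W_a)\subset W_b$ for each arrow $a\to b$. We identify it with $W=\bigoplus E^{s_a}\otimes W_a$. Its \emph{type} is the vector
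$$\beta=(e_a\,;g_{\tau,i}),\qquad e_a=\dim W_a,\quad g_{\tau,i}=\dim (W\cap F^i_\tau)/(W\cap F_\tau^{i+1}).$$
The type of $D'$ is $\alpha=(m_a\,;h_{\tau,i})$. For a rational vector $x=(t_a\,;k_{\tau,i})$ we put
$$\deg_x(\beta)=\sum_{\tau,i}k_{\tau,i}g_{\tau,i}-\sum_at_ae_a .$$
Thus $\cH$ is the hyperplane $\deg_x(\alpha)=0$. For $x\in\cH^+$, we define \emph{$x$-semistable} and \emph{$x$-stable} points of $X$ as before, using $\deg_x$. Finally, we introduce the bilinear form
\begin{equation}\label{euler}
\langle\beta,\beta'\rangle=\sum_ae_ae'_a-\sum_{a\to b}e_ae'_b-\sum_\tau\sum_{i>j}g_{\tau,i}\,g'_{\tau,j}.
\end{equation}
For the split model of $(r,\mu)$ we have $\langle\alpha,\alpha\rangle=q$.

\begin{lemma}\label{generic}
There are a finite set $\cS$ of types and a dense open subset $X^\circ\subset X$ such that, for every $\xi\in X^\circ$, the types of the subobjects of $\xi$ are exactly the elements of $\cS$. Moreover:
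\begin{itemize}
\item[(i)] for $x\in\cH^+$, an $x$-semistable point exists if and only if $\deg_x\le0$ on $\cS$, and an $x$-stable point exists if and only if $\deg_x<0$ on $\cS\setminus\{0,\alpha\}$;
\item[(ii)] every $\beta\in\cS$ satisfies $\langle\beta,\alpha-\beta\rangle\ge0$.
\end{itemize}
\end{lemma}

\begin{pf}
For a type $\beta$, let $I_\beta$ be the variety of pairs $(\xi,W)$ where $W$ is a subobject of $\xi$ of type $\beta$. Its image in $X$ is constructible. Let $\cS$ be the set of $\beta$ for which this image is dense. There are finitely many types and $X$ is irreducible, so $X^\circ$ exists.

The pairs $(\xi,W)$ with $W$ a subobject of $\xi$ form a closed subset of the product of $X$ with a projective variety. The degree is upper semicontinuous on it, by \eqref{tH}. So the semistable locus and the stable locus are open in $X$. Each of them is nonempty exactly when it meets $X^\circ$, which gives (i).

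For (ii) we compute $\dim I_\beta$. The choice of the $W_a$ depends on $\sum_ae_a(m_a-e_a)$ parameters. The $N$ which preserve them form a subspace of codimension $\sum_{a\to b}e_a(m_b-e_b)$ in $\gn$. For each $\tau$, the flags which induce the numbers $g_{\tau,i}$ on $W$ form one orbit of the stabilizer of $W$ in $\GL(D')$. The normal space to this orbit is the quotient of $\Hom(W,D'/W)$ by the maps which respect the induced flags. It has dimension $\sum_{i>j}g_{\tau,i}(h_{\tau,j}-g_{\tau,j})$. Altogether $\dim I_\beta=\dim X+\langle\beta,\alpha-\beta\rangle$, and (ii) follows.
\end{pf}

\section{Removing the Jordan cells}\label{secjordan}

In this section we show that $(r,\mu)$ may be replaced by its split model. We assume that $x\in\cH$.

\subsection{A line of operators}\label{line}

Put $G=\prod_\sigma\GL(U_\sigma)$, with Lie algebra $\ggg$. This group acts on $D$ and on $\Fl$. It also acts on the projective variety $\Gr$ of all families of subspaces $W_\sigma\subset U_\sigma$, and $\deg(gW,gF)=\deg(W,F)$.

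For $y\in\ggg$, say that $F\in\Fl$ is \emph{$y$-semistable}, or \emph{$y$-stable}, if the inequalities of \S\ref{dico} hold for all $y$-invariant $W\in\Gr$. For the nilpotent element $\nu=(u_\sigma-1)$ these are the notions attached to $r$.

Let $S_{\sigma,j}=\ker(u_\sigma-1)^j$, so that $\dim S_{\sigma,j}/S_{\sigma,j-1}=m_{(\sigma,j)}$. Let $P\subset G$ be the stabilizer of these flags, $\gp$ its Lie algebra, and $\gu$ the Lie algebra of its unipotent radical. We have $\nu\in\gu$. Choose a complement $M_{(\sigma,j)}$ of $S_{\sigma,j-1}$ in $S_{\sigma,j}$, and let $z\in\gp$ act on $M_{(\sigma,j)}$ as multiplication by $j$. A $z$-invariant family is a family of subspaces of the $M_a$. So $z$-semistability and $z$-stability are the notions attached to the split model and to the point $x$.

For $t\ne0$, each component of $\nu+tz$ is block triangular, with distinct scalars as diagonal blocks. Hence $\nu+tz$ is conjugate to $tz$ under $G$. The next lemma says that every invariant subspace at $t=0$ is a limit of invariant subspaces at $t\ne0$.

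\begin{lemma}\label{lift}
Let $W\in\Gr$ be $\nu$-invariant. There is $g\in G(E[[t]])$ with $g(0)=1$ such that $g^{-1}W$ is invariant under $\nu+tz$.
\end{lemma}

\begin{pf}
Choose a second family of complements of $S_{\sigma,j-1}$ in $S_{\sigma,j}$, each one containing a complement of $W_\sigma\cap S_{\sigma,j-1}$ in $W_\sigma\cap S_{\sigma,j}$. Let $z'$ be the analogue of $z$ for this choice. Then $W$ is invariant under $\nu+tz'$, and $z'-z\in\gu$.

The group $P$ fixes the class of $z$ in $\gp/\gu$. So we have a morphism of smooth varieties
$$P\times\AAA^1\longrightarrow\gu\times\AAA^1,\qquad(g,t)\longmapsto\big(g(\nu+tz)g^{-1}-tz,\ t\big).$$
Its differential at $(1,0)$ is $(y,t)\mapsto([y,\nu],t)$. The centralizer of $\nu$ in $\ggg$ has dimension $\sum_am_a^2=\dim\gp-\dim\gu$. Therefore $[\gp,\nu]=\gu$, and the morphism is smooth at $(1,0)$. The formal curve $(\nu+t(z'-z),t)$ then lifts through this point. This gives $g\in P(E[[t]])$ with $g(0)=1$ and $g(\nu+tz)g^{-1}=\nu+tz'$.
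\end{pf}

\begin{prop}\label{reduction}
The pair $(r,\mu)$ has a realization if and only if its split model has an $x$-semistable point. It has an irreducible realization if and only if its split model has an $x$-stable point.
\end{prop}

\begin{pf}
We prove the second assertion. For the first, replace $\deg\ge0$ by $\deg>0$ below, and stable by semistable. By Proposition \ref{dictionary}, we must show that a $\nu$-stable point exists if and only if a $z$-stable point does.

Let $I\subset\AAA^1\times\Fl\times\Gr$ be the set of $(t,F,W)$ such that $W$ is invariant under $\nu+tz$, $W\ne0,D$, and $\deg(W,F)\ge0$. It is closed, and so is its image $Z\subset\AAA^1\times\Fl$. The fibre $Z_t$ is the set of points which are not $(\nu+tz)$-stable. Let $Z'\subset\Fl$ be the closed set of points which are not $z$-stable. For $t\ne0$, the fibre $Z_t$ is a $G$-translate of $Z'$.

If $Z'=\Fl$, then $Z$ contains $\{t\ne0\}\times\Fl$. As $Z$ is closed, $Z_0=\Fl$.

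Suppose now that $Z'\ne\Fl$, and let $Z^*$ be the part of $Z$ over $t\ne0$. Then $\dim Z^*\le\dim\Fl$. Take $F\in Z_0$, choose $W$ with $(0,F,W)\in I$, and let $g$ be given by Lemma \ref{lift}. Then $(t,g^{-1}F,g^{-1}W)$ is an $E[[t]]$-point of $I$, because $g$ does not change the relative position of $W$ and $F$. So $(0,F)$ lies in the closure of $Z^*$. This shows that $\{0\}\times Z_0$ is contained in $\overline{Z^*}\setminus Z^*$, which has dimension less than $\dim\Fl$. Hence $Z_0\ne\Fl$.
\end{pf}

\section{The quiver of a split model}\label{secquiver}

\subsection{Recollections on quivers}\label{recall}

Let $Q$ be a finite quiver without oriented cycle, with Euler form
$$\langle e,e'\rangle_Q=\sum_we_we'_w-\sum_{w\to w'}e_we'_{w'},$$
where $w$ runs over the vertices. For a dimension vector $\delta$, the group $\prod_w\GL_{\delta_w}$ acts on the vector space $\Rep(Q,\delta)$ of representations over $E$. Write $e\hookrightarrow\delta$ if every representation of dimension $\delta$ has a subrepresentation of dimension $e$. Having such a subrepresentation is a closed condition, so it suffices to check it on a dense set.

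Let $\theta(e)=\sum_w\theta_we_w$ be a linear form with integral coefficients such that $\theta(\delta)=0$. A representation $R$ of dimension $\delta$ is \emph{$\theta$-semistable} if $\theta\le0$ on the dimension vectors of its subrepresentations. It is \emph{$\theta$-stable} if moreover $\theta<0$ on the proper nonzero ones. In that case $\End(R)=E$. A function $\psi$ has \emph{weight} $\theta$ if
$$\psi(g\cdot R)=\prod_w\det(g_w)^{-\theta_w}\,\psi(R).$$
We shall use the following results.
\begin{itemize}
\item[(Q1)] (King \cite[Prop. 3.1]{king}) $R$ is $\theta$-semistable if and only if, for some $M\ge1$, a polynomial of weight $M\theta$ is nonzero at $R$.
\item[(Q2)] (Derksen--Weyman \cite[Thm. 3]{dw1}) If there is a nonzero polynomial of weight $M\theta$ for some $M\ge1$, then there is one of weight $\theta$.
\item[(Q3)] (Schofield \cite[Thm. 3.8]{schofield}) If a Schur root $\delta$ is divisible by an integer at least $2$, then $\langle\delta,\delta\rangle_Q<0$.
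\item[(Q4)] (Schofield \cite[Thm. 6.1]{schofield}) If $\delta$ is a Schur root, $e\hookrightarrow\delta$ and $e\ne0,\delta$, then $\langle e,\delta\rangle_Q>\langle\delta,e\rangle_Q$.
\end{itemize}
Here (Q3) is a consequence of Schofield's description of the canonical decomposition of $M\delta'$ in terms of that of $\delta'$. Each real or isotropic summand is repeated $M$ times, and each of the other summands is multiplied by $M$.

\subsection{Comparison of stabilities}\label{compare}

Fix a split model. Let $Q$ be the quiver of the introduction, to which we add the arrows $a\to b$ of the model. To a type $\beta=(e_a\,;g_{\tau,i})$ we attach the dimension vector $\widehat\beta$ defined by
$$\widehat\beta_a=e_a,\qquad\widehat\beta_0=\sum_as_ae_a,\qquad\widehat\beta_{\tau,i}=g_{\tau,1}+\dots+g_{\tau,i}.$$
We have
\begin{equation}\label{eulereq}\langle\widehat\beta,\widehat\beta'\rangle_Q=\langle\beta,\beta'\rangle .\end{equation}
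Indeed, the contribution of the vertex $0$ cancels that of the arrows $a\to0$, and the leg $\tau$ contributes $-\sum_{i<l_\tau}g_{\tau,i+1}\widehat\beta'_{\tau,i}$.

A point $R\in\Rep(Q,\widehat\alpha)$ consists of an element $N\in\gn$, a linear map $\iota:D'\to R_0=E^n$, and the maps along the legs. Let $\cU$ be the dense open subset where $\iota$ is bijective and the maps along the legs are surjective. For $R\in\cU$, let $F^{i+1}_\tau$ be the kernel of $D'\to R_{\tau,i}$. This defines a surjective morphism
$$\pi:\cU\to X,\qquad R\mapsto(N,F).$$

Let $x\in\cH^+$ be integral, and put $\kappa=\sum_\tau k_{\tau,l_\tau}$. For an integer $B\ge1$, define
$$\theta_B(e)=\sum_a\big(s_a(B+\kappa)-t_a\big)e_a-Be_0-\sum_\tau\sum_{i<l_\tau}(k_{\tau,i+1}-k_{\tau,i})\,e_{\tau,i}.$$
Summation by parts gives $\theta_B(\widehat\beta)=\deg_x(\beta)$ for every type $\beta$. In particular $\theta_B(\widehat\alpha)=0$.

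\begin{lemma}\label{stab}
A representation $R\in\cU$ is $\theta_B$-semistable (resp. $\theta_B$-stable) if and only if $\pi(R)$ is $x$-semistable (resp. $x$-stable).
\end{lemma}

\begin{pf}
A subobject of $\pi(R)$ of type $\beta$ generates a subrepresentation of $R$ of dimension $\widehat\beta$. This gives one implication.

Conversely, let $R'\subset R$ be a subrepresentation of dimension $e$. Its spaces at the vertices $a$ form a subobject of $\pi(R)$, of some type $\beta$. Then $e\ge\widehat\beta$, with equality at the vertices $a$. The coefficients of $\theta_B$ at all other vertices are negative. So $\theta_B(e)\le\deg_x(\beta)$, with equality only if $e=\widehat\beta$. If $\pi(R)$ is semistable, we get $\theta_B(e)\le0$. If $\pi(R)$ is stable and $\theta_B(e)=0$, then $e=\widehat\beta$ with $\beta\in\{0,\alpha\}$, so $R'$ is $0$ or $R$.
\end{pf}

\subsection{Semi-invariants}\label{semi}

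For integral $x\in\cH^+$, let $\chi_x$ be the character $\prod_a\det_a^{t_a}$ of $J$, and let $\mu_\tau$ be the dominant weight in which $k_{\tau,i}$ occurs $h_{\tau,i}$ times. Let $c(x)$ be the multiplicity of $\chi_x$ in
\begin{equation}\label{defc}\mathrm{Sym}(\gn)\otimes\bigotimes_\tau V_{\mu_\tau}.\end{equation}
When there are no arrows, $\gn=0$ and this is the number defined in the introduction. We define $\cC$ from $c$ as we did there.

\begin{lemma}\label{si}
The regular functions of weight $\theta_B$ on $\cU$ form a space of dimension $c(x)$.
\end{lemma}

\begin{pf}
Identify $R_0$ with $D'$, and let $\cU_1\subset\cU$ be the locus where $\iota$ is the identity. Then $\cU\simeq\GL(R_0)\times\cU_1$. The stabilizer of $\cU_1$ is $J\times H$, where $H=\prod\GL(R_{\tau,i})$ and $J$ acts at the vertex $0$ through its action on $D'$. Restriction identifies the functions of weight $\theta_B$ on $\cU$ with the functions $\psi$ on $\cU_1$ such that, for $h\in H$ and $g\in J$,
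$$\psi(h\cdot R)=\prod_{\tau,i}\det(h_{\tau,i})^{k_{\tau,i+1}-k_{\tau,i}}\psi(R),\qquad \psi(g\cdot R)=\chi_x(g)\det(g|D')^{-\kappa}\,\psi(R).$$

The map $\cU_1\to X$ is a principal $H$-bundle. The first condition says that $\psi$ is a section of the line bundle $\bigotimes_{\tau,i}\det(D'/F^{i+1}_\tau)^{k_{\tau,i+1}-k_{\tau,i}}$ on $X$. By the Borel--Weil theorem, the space of these sections is
$$\mathrm{Sym}(\gn^\vee)\otimes\Big(\bigotimes_\tau V_{\mu_\tau}^\vee\Big)\otimes\det(D')^{\kappa}.$$
For the action $(g\psi)(R)=\psi(g^{-1}R)$, the second condition says that $J$ acts on $\psi$ by $\chi_x^{-1}\det(D')^\kappa$. Cancel the determinant, and dualize in each degree of the symmetric algebra. This gives the result, since $J$ is reductive.
\end{pf}

\begin{prop}\label{cone}
For integral $x\in\cH^+$, an $x$-semistable point exists if and only if $c(x)\ne0$. Consequently
$$\cC=\{x\in\cH^+\ :\ \deg_x(\beta)\le0\ \text{ for all }\beta\in\cS\}.$$
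\end{prop}

\begin{pf}
If there is an $x$-semistable point, there is a $\theta_1$-semistable representation, by Lemma \ref{stab}. By (Q1) and (Q2) there is a nonzero polynomial of weight $\theta_1$. So $c(x)\ne0$ by Lemma \ref{si}.

Conversely, let $\psi\ne0$ be a function of weight $\theta_1$ on $\cU$. The dimensions decrease strictly along each leg. So the complement of $\cU$ is the union of the divisor $\det\iota=0$ and of a closed set of codimension at least $2$. For $B$ large, $(\det\iota)^{B-1}\psi$ is therefore a polynomial. It has weight $\theta_B$ and is nonzero at some $R\in\cU$. By (Q1) and Lemma \ref{stab}, $\pi(R)$ is $x$-semistable.

Semistability does not change when $x$ is multiplied by a positive rational number. So the description of $\cC$ follows from Lemma \ref{generic} (i).
\end{pf}

\section{Proofs of the theorems}\label{secproof}

\subsection{Proof of Theorem A}

If $x\notin\cH$, there is no realization and $x\notin\cC$. Otherwise, the first assertion follows from Propositions \ref{reduction} and \ref{cone}. The second follows from Proposition \ref{reduction} and the next statement.

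\begin{prop}\label{stable}
Consider a split model and $x\in\cH^+$. An $x$-stable point exists if and only if $x$ is interior to $\cC$ in $\cH$, and either $\alpha$ is indivisible or $\langle\alpha,\alpha\rangle<0$. In that case $\widehat\alpha$ is a Schur root.
\end{prop}

\begin{pf}
We may assume that $x$ is integral. The linear form $x'\mapsto\deg_{x'}(\beta)$ vanishes identically on $\cH$ exactly when $\beta\in\Q\alpha$. So, by Proposition \ref{cone},
\begin{equation}\label{interior}
x\text{ is interior to }\cC\iff\deg_x(\beta)<0\ \text{ for all }\beta\in\cS\setminus\Q\alpha .
\end{equation}

Suppose that there is an $x$-stable point. Then $x$ is interior, by Lemma \ref{generic} (i) and \eqref{interior}. By Lemma \ref{stab} there is a $\theta_1$-stable representation, so $\widehat\alpha$ is a Schur root. If $\alpha$ is divisible, then so is $\widehat\alpha$, and $\langle\alpha,\alpha\rangle<0$ by (Q3) and \eqref{eulereq}.

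Conversely, assume the two conditions. By Lemma \ref{generic} (i) and \eqref{interior}, it remains to see that $\cS$ contains no type $\beta=\lambda\alpha$ with $0<\lambda<1$. This is clear if $\alpha$ is indivisible. If $\langle\alpha,\alpha\rangle<0$, then
$$\langle\beta,\alpha-\beta\rangle=\lambda(1-\lambda)\langle\alpha,\alpha\rangle<0,$$
and $\beta\notin\cS$ by Lemma \ref{generic} (ii).
\end{pf}

\begin{remark}\label{finite}
Condition (a) is a finite test. Scale $x$ to be integral, and choose a basis $(y_j)$ of $\cH$ made of integral vectors. Choose an integer $M$ such that $Mx\pm y_j\in\cH^+$ and $M>|\deg_{y_j}(\beta)|$ for all $j$ and all $0\le\beta\le\alpha$. Then $x$ is interior to $\cC$ if and only if all the numbers $c(Mx\pm y_j)$ are nonzero. One direction follows from \eqref{interior}, and the other from the convexity of the cone $\cC$.
\end{remark}

\subsection{Proof of Theorem B}

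Suppose that $(r,\mu)$ has an irreducible realization. Then $\widehat\alpha$ is a Schur root, by Propositions \ref{reduction} and \ref{stable}. By Proposition \ref{dictionary}, the irreducible realizations are the orbits of $\Aut(r)$ on the stable locus of $\Fl$. This locus is the complement of the closed set $Z_0$ of \S\ref{secjordan}, so it is open and dense. The stabilizers of its points are reduced to scalars, by Schur's lemma. By \eqref{qgeom}, all these orbits thus have codimension $1-q$. This is what we mean by the number of parameters, and it shows that $q\le1$. If $q=1$, every orbit is open, so there is only one. If $q<1$, there are infinitely many.

For the converse, let $x$ be as in the statement. The numbers $k_{\tau,i}$ increase strictly with $i$. Since the model has no arrows, \eqref{euler} gives
$$\deg_x(\beta)=\sum_{\tau,i}g_{\tau,i}\Big(\sum_{j<i}h_{\tau,j}-\sum_{j>i}h_{\tau,j}\Big)=\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle .$$
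In particular $x\in\cH^+$. If $\beta\in\cS$, every representation in the dense set $\pi^{-1}(X^\circ)$ has a subrepresentation of dimension $\widehat\beta$. So $\widehat\beta\hookrightarrow\widehat\alpha$. By (Q4) and \eqref{eulereq}, $\deg_x<0$ on $\cS\setminus\{0,\alpha\}$. We conclude by Lemma \ref{generic} (i) and Proposition \ref{reduction}. \hfill$\Box$

\subsection{Proof of Theorem C}

Here $r$ is unramified with $r(\Fr)=\Phi$, and all $s_a$ and $h_{\tau,i}$ equal $1$. The number of layers is the degree of the minimal polynomial of $\Phi$. The largest $m_a$ is the largest dimension of an eigenspace. We need an elementary inequality.

\begin{lemma}\label{ineq}
Let $(m_a)$ be at least three positive integers with sum $n$, each at most $n/2$. Let $0\le e_a\le m_a$, and suppose that $w=\sum e_a$ satisfies $0<w<n$. Then
$$\sum_ae_a(m_a-e_a)<\tfrac12\,w(n-w).$$
\end{lemma}

\begin{pf}
Put $y_a=e_a/w$ and $z_a=(m_a-e_a)/(n-w)$. Both families have sum $1$. Suppose that $\sum y_az_a\ge\frac12$. Then $y_a\ge\frac12$ and $z_b\ge\frac12$ for some indices $a$ and $b$.

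Assume first that $a=b$. Since $m_a=wy_a+(n-w)z_a\le n/2$, we get $y_a=z_a=\frac12$. Hence
$$\sum_{c\ne a}y_cz_c\ \ge\ \tfrac14=\Big(\sum_{c\ne a}y_c\Big)\Big(\sum_{c\ne a}z_c\Big).$$
So, outside $a$, the two families are supported on one and the same index. There are then only two indices, a contradiction.

Assume now that $a\ne b$, and let $y',z'\le\frac12$ be the sums of the two families outside $\{a,b\}$. Then
$$\sum_cy_cz_c\le y_az_a+y_bz_b+y'z'=\tfrac12-2(y_a-\tfrac12)(z_b-\tfrac12)-(y_az'+y'z_b-y'z').$$
The last bracket is at least $\frac12\max(y',z')$. So $y'=z'=0$, and again there are only two indices.
\end{pf}

Let us prove that the conditions of Theorem C are necessary. If $d=2$ and $\Phi$ is scalar, then $q=n^2-n(n-1)>1$, which is impossible by Theorem B.

Let $d=1$, with weights $k_1<\dots<k_n$, and let $F$ be a stable flag of the split model. Fix a layer $a$ and put $m=m_a$. Since $\dim F^m=n-m+1$, the space $M_a\cap F^m$ contains a line. This line is a subobject, so $k_m<t_a$. Since $\dim F^{n-m+2}=m-1$, some hyperplane contains $F^{n-m+2}$ and all $M_b$ with $b\ne a$. This hyperplane is a subobject, and the quotient has its jump at most $k_{n-m+1}$. So $t_a<k_{n-m+1}$. Hence $m<n-m+1$, that is, $m\le n/2$. If there were fewer than three layers, there would be two, both of multiplicity $n/2$. Then $q=n/2>1$, which is again impossible.

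For the converse, take the weights $0,\dots,n-1$. We have $t_a=d(n-1)/2$ for all $a$, so $x\in\cH^+$. Let $\beta\in\cS\setminus\{0,\alpha\}$ and $w=\sum e_a$. Put
$$\gamma=\sum_\tau\sum_{i>j}g_{\tau,i}(1-g_{\tau,j}).$$
A set of $w$ integers in $\{0,\dots,n-1\}$ has sum $w(w-1)/2$ plus the number of pairs $i>j$ with $i$ inside the set and $j$ outside. Therefore
$$\deg_x(\beta)=\gamma-\tfrac d2\,w(n-w).$$
By Lemma \ref{generic} (ii),
$$\gamma\le\sum_ae_a(m_a-e_a)\le w(n-w).$$
So $\deg_x(\beta)<0$ if $d\ge3$. The second inequality is strict as soon as there are two layers, which settles the case $d=2$. The case $d=1$ is Lemma \ref{ineq}. We conclude by Lemma \ref{generic} (i) and Proposition \ref{reduction}. \hfill$\Box$

\begin{example}
Let $K=\Q_p$ and $n=4$, with weights $k_1<k_2<k_3<k_4$. Suppose that $r$ is unramified with three layers, of multiplicities $2,1,1$ and slopes $t_1,t_2,t_3$, where $2t_1+t_2+t_3=\sum k_i$. This covers the matrices $\mathrm{diag}(\lambda_1,\lambda_1,\lambda_2,\lambda_3)$ with distinct $\lambda_i$, but also, for instance, a single eigenvalue with Jordan cells of sizes $3$ and $1$.

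The subobjects with $e_1=1$ form four projective lines in Grassmannians. Each of these lines meets the Schubert divisor of a general flag. It meets no smaller Schubert variety, by Lemma \ref{generic} (ii). This gives the conditions
$$k_2<t_1<k_3,\qquad k_1+k_3<t_1+t_2<k_2+k_4 .$$
The other subobjects are isolated, and their conditions follow from these. So these inequalities are necessary and sufficient for an irreducible realization, and then there is a one-parameter family of them. Their non-strict forms decide existence. For the weights $0,1,2,10$ and $t_1=t_2=t_3=13/4$ there is no realization at all, although the Newton polygon is a straight line.
\end{example}

\subsection{A generalization}\label{general}

We finish with nonzero monodromy. Let $(r,N)$ be a Weil--Deligne representation with $r$ semisimple. The layers of $r$ are then its irreducible constituents $\sigma_a$, with multiplicities $m_a$, and $\Aut(r)=J$. The monodromy operators on $r$ form the vector space
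$$\gn=\bigoplus_{a\to b}\Hom(M_a,M_b),$$
where $a\to b$ means that $\sigma_b\simeq\sigma_a\otimes|\cdot|$, with $|\Fr|=p^{-f}$. These arrows form no oriented cycle, since $t_b<t_a$.

Call $N$ \emph{generic} if its $J$-orbit is open in $\gn$. This holds when $(r,N)$ is pure. Indeed, the adjoint representation is then pure of weight $0$, so $\mathrm{ad}\,N$ maps its part of weight $0$ onto its part of weight $-2$, and hence maps $\End(r)$ onto $\gn$. The weight--monodromy and semisimplicity conjectures therefore predict that the cohomology of smooth proper varieties gives parameters of the kind considered here.

Let $\cC$ be the cone of the split model with these arrows, defined by the multiplicities in \eqref{defc}. Put
$$q=\sum_am_a^2-\sum_{a\to b}m_am_b-\sum_\tau\sum_{i>j}h_{\tau,i}h_{\tau,j}.$$

\begin{thm}
Suppose that $r$ is semisimple and $N$ is generic. There is a de Rham representation $V$ of $G_K$ with $\WD(V)\simeq(r,N)$ and weights $\mu$ if and only if $x\in\cC$. There is an irreducible one if and only if conditions {\rm(a)} and {\rm(b)} of Theorem A hold for these $\cC$ and $q$.
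\end{thm}

\begin{pf}
We may assume that $x\in\cH$. By the potentially semistable form of Proposition \ref{dictionary}, the question is whether $\{N\}\times\Fl\subset X$ contains an $x$-semistable, or an $x$-stable, point. Both loci are open and $J$-invariant in $X$, and $J\cdot(\{N\}\times\Fl)$ is open and dense. So it is equivalent to ask for such a point anywhere in $X$. Since $q=\langle\alpha,\alpha\rangle$, Propositions \ref{cone} and \ref{stable} give the result.
\end{pf}

\end{document}
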